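\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}

\begin{document}

\title[Triangle-free arrangements of points and lines]
{Triangle-free arrangements of points and lines\\ with $n^{6/5}$ incidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest number of incidences between $n$ points and $n$ lines in the real plane
has order $n^{4/3}$. Solymosi showed that it is $o(n^{4/3})$ when triangles are
forbidden, that is, when the incidence graph has girth at least eight.
The densest triangle-free arrangements known to us, found by Mirzaei, Suk and
Verstra\"ete, have about $n^{7/6}$ incidences. We raise this exponent to $6/5$.
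More generally, we obtain $c\,(mn)^{3/5}$ incidences between $m$ points and $n$ lines,
and more when $m$ and $n$ are far apart. We also show that $6/5$ is optimal for
constructions of the kind used here. The true exponent remains undetermined.
\end{abstract}

\maketitle

\section{Introduction. Main results}\label{sec.intro}

We give new lower bounds for the number of incidences in a planar arrangement of
points and lines without triangles. They improve the earlier bound by a power of the
number of points. They do not meet the known upper bound, so the problem of finding
the order of growth is not settled in this paper.

An {\it arrangement} is a pair $(P,L)$, where $P$ is a finite set of points and $L$ is
a finite set of straight lines in $\R^d$. It is {\it planar} if $d=2$.
An {\it incidence} is a pair $(p,\ell)\in P\times L$ with $p\in\ell$, and $I(P,L)$ is
the number of incidences. A {\it triangle} of the arrangement is a non-collinear triple
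of points of $P$ any two of which lie on a line of $L$.

The incidences are the edges of a bipartite graph on $P\sqcup L$, the
{\it incidence graph}. It has no 4-cycles, and its 6-cycles correspond to the triangles.
So an arrangement is triangle-free exactly when this graph has girth at least eight.
Let $t(m,n)$ be the maximum of $I(P,L)$ over all triangle-free planar arrangements
with $|P|\le m$ and $|L|\le n$.

\begin{theorem}\label{t1}
There is an absolute constant $c>0$ such that
$$
   t(m,n)\ge c\,(mn)^{3/5}\qquad\text{for all } m,n\ge1 .
$$
In particular, $t(n,n)\ge c\,n^{6/5}$.
\end{theorem}

\begin{theorem}\label{t2}
There are positive constants $c$ and $c_d$ such that, for all $m,n\ge 1$,

{\rm(a)} $t(m,n)\ge c\,m^{5/11}n^{8/11}$;

{\rm(b)} $t(m,n)\ge c_d\,m^{2/d}\,n^{(d-2)/(d-1)}$ for every integer $d\ge3$.
\end{theorem}

\begin{remark}\label{r1}
The arrangements are explicit and have integer coordinates. Here is one with
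$m$ and $n$ of the same order. Let $p$ be a prime and let
$\langle k\rangle\in\{0,\dots,p-1\}$ be the residue of $k$ modulo $p$.
Take the $4p^5$ integer points of $[0,p)\times[0,4p^4)$ and the $p^5$ lines
$$
   Y=\big(i+2p^2\langle i^2\rangle\big)X+b_1+2p^2b_2,
   \qquad 0\le i<p,\quad 0\le b_1,b_2<p^2,
$$
with integer $i,b_1,b_2$. There are $p^6$ incidences and no triangles.
\end{remark}

\begin{remark}\label{r2}
By projective duality, $t(m,n)=t(n,m)$, so assume that $n\ge m$.
Theorem~\ref{t2}(a) gives a higher order of growth than Theorem~\ref{t1} when
$n>m^{8/7}$. Theorem~\ref{t2}(b) with $d>2/\varepsilon$ gives a power saving over the
trivial bound $t(m,n)\ge n$ whenever $n\le m^{2-\varepsilon}$. For $n\ge m^2$
the trivial bound has the right order.
\end{remark}

The arrangements of Theorem~\ref{t1} are projections of spatial ones in which no three
directions of lines are coplanar, and in which the points include all short sums
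of the direction vectors. The next statement shows that this approach cannot give
an exponent above $6/5$, whatever the dimension and the directions.

\begin{proposition}\label{p1}
Let $D$ be a set of $r\ge3$ vectors in $\R^d$, any three of which are linearly
independent. Let $(P,L)$ be an arrangement in $\R^d$ such that each line of $L$ is
parallel to a vector of $D$, and $P$ contains $0$ and every sum of at most $r$ vectors
of $D$, repetitions being allowed. Then $I(P,L)\le C|P|^{6/5}$ with an absolute
constant $C$.
\end{proposition}

The Szemer\'edi--Trotter theorem \cite{ST} gives $t(n,n)=O(n^{4/3})$, and
Solymosi \cite{So} improved this to $o(n^{4/3})$. In the other direction,
Mirzaei, Suk and Verstra\"ete \cite{MSV} transferred graphs of large girth from finite
fields to the integers. For girth eight their result is $t(n,n)\ge c\,n^{7/6}$,
which is also the case $d=3$, $m=n$ of Theorem~\ref{t2}(b).
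Suk and Tomon \cite{SuTo} constructed arrangements with many incidences and without
grids, fans or short cycles; see \cite{SuZh} for recent work on these questions.
Guth and Suk \cite{GS} used Behrend's sets \cite{Be} to construct triangle-free
arrangements with an almost quadratic number of triple points.
We are not aware of an earlier lower bound for $t(n,n)$ with exponent above $7/6$.

Both theorems follow from one statement about lattice points. Call a finite set
$A\subset\Z^{k}$ a {\it cap} if no three of its points are collinear in $\R^k$.
By a {\it box of volume $V$} we mean a set
$\Z^k\cap\prod_{i=1}^k[0,B_i)$ with positive integers $B_i$ whose product is $V$.

\begin{proposition}\label{p2}
Let $d\ge3$ be an integer and let $e,C_0\ge1$. Suppose that, for every integer
$r\ge1$, some box in $\Z^{d-1}$ of volume between $r^e$ and $C_0r^e$ contains a cap
with $r$ points. Then
\begin{equation}\label{eq.ab}
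   t(m,n)\ge c\,m^\alpha n^\beta,\qquad
   \alpha=\frac{e+1}{d+e},\quad \beta=\frac{d}{d+e},
\end{equation}
for all $m,n\ge1$, where $c>0$ depends only on $d$, $e$ and $C_0$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2} assuming Proposition \ref{p2}]
By Lemma~\ref{lem.caps} below, the hypothesis of the proposition holds when $(d,e)$ is
$$
   (3,\,2),\qquad \big(4,\,\tfrac32\big),\qquad\text{or}\qquad \big(d,\,\tfrac d{d-2}\big).
$$
The corresponding pairs $(\alpha,\beta)$ are
$\big(\frac35,\frac35\big)$, $\big(\frac5{11},\frac8{11}\big)$ and
$\big(\frac2d,\frac{d-2}{d-1}\big)$.
\end{proof}

Proposition~\ref{p2} is proved in \S\S\ref{sec.scheme}--\ref{sec.end} and
Proposition~\ref{p1} in \S\ref{sec.limit}.

\section{A general scheme of the proof}\label{sec.scheme}

The three sides of a triangle are coplanar and pairwise non-parallel. Hence an
arrangement in $\R^d$ has no triangles if any three distinct directions of its lines
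are linearly independent. Over a finite field this is a classical source of graphs of
girth eight. It underlies the generalized quadrangles $T_2^*(O)$ \cite{PT} and
Wenger's graphs \cite{We}.

We use directions $(1,a)$, where $a$ runs over a cap $A$ with $r$ points in a box of
volume $V$. For each line to carry $s$ lattice points, we need about $s^dV$ points in
all. The task is therefore to make $V$ small for a given $r$.

If the finite field construction is transferred to the integers by keeping its
equations, then $A$ is the parabola $\{(i,i^2):0\le i<r\}$ and $V=r^3$. For $s=r$ this
gives about $r^6$ points and $r^7$ incidences. However, the absence of triangles
depends only on the directions, and it can be checked modulo a prime $p$ of size about
$r$. So we reduce the directions modulo $p$ and leave the points unreduced.
The lines are still straight real lines, and $V$ drops to about $r^2$.
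This gives about $r^5$ points and $r^6$ incidences.

Finally, a linear map takes the arrangement to the plane without creating new
incidences.

\section{Preliminary lemmas}\label{sec.prelim}

The caps we need are known. In the next lemma the case $k=1$ is due to Erd\H os
(see \cite{Ro}) and the case $k=2$ to P\'or and Wood \cite{PW}. We include the proof
for completeness.

\begin{lemma}\label{lem.modp}
Let $p$ be a prime and let $k=1$ or $2$. Then $\{0,\dots,p-1\}^{k+1}$ contains a cap
with $p^k$ points.
\end{lemma}

\begin{proof}
Choose a quadratic form $q$ on $\F_p^k$ which vanishes only at the origin:
$x^2$ if $k=1$, and the norm form of $\F_{p^2}$ over $\F_p$ if $k=2$.
Let $A$ consist of the points $(a',a'')\in\{0,\dots,p-1\}^k\times\{0,\dots,p-1\}$
such that $a''\equiv q(a')\pmod p$. Then $|A|=p^k$.

Suppose that three distinct points of $A$ are collinear. Write them as $a+\lambda_jv$,
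$j=1,2,3$, where $a=(a',a'')$ is an integer point, $v=(v',v'')$ is a primitive integer
vector, and the $\lambda_j$ are integers. The three points are distinct modulo $p$,
hence so are the $\lambda_j$. The polynomial
$$
    \lambda\mapsto q(a'+\lambda v')-a''-\lambda v''
$$
over $\F_p$ has degree at most two and has three distinct roots, so all its coefficients
vanish. The coefficient of $\lambda^2$ is $q(v')$, whence $v'\equiv0$. The coefficient
of $\lambda$ is then $-v''$, whence $v''\equiv0$. This contradicts the primitivity of $v$.
\end{proof}

\begin{lemma}\label{lem.caps}
Let $(d,e)$ be $(3,2)$, $(4,3/2)$, or $(d,\,d/(d-2))$ with $d\ge3$.
Then the hypothesis of Proposition~\ref{p2} holds with a constant $C_0$ depending only
on $d$.
\end{lemma}

\begin{proof}
Set $k=d-2$. A subset of a cap is a cap, so it suffices to find a cap with at least $r$
points in a box of the required volume.

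\smallskip
{\it Case 1. $(d,e)=(3,2)$ or $(4,3/2)$.} Here $k\le2$ and $e=(k+1)/k$.
By Bertrand's postulate there is a prime $p$ with $r^{1/k}\le p\le 2r^{1/k}$.
Lemma~\ref{lem.modp} gives a cap with $p^k\ge r$ points in a box of volume $p^{k+1}$,
and $r^e\le p^{k+1}\le 2^{k+1}r^e$.

\smallskip
{\it Case 2. $e=d/(d-2)$.} As in Behrend's construction \cite{Be}, we use strict
convexity. Let $h=\lceil r^{1/k}\rceil\le 2r^{1/k}$. The $h^k\ge r$ points $(a,|a|^2)$,
$a\in\{0,\dots,h-1\}^k$, lie on a paraboloid which meets every real line at most
twice, so they form a cap. They lie in the box with sides $h,\dots,h,kh^2$, whose volume
$kh^{d}$ is between $r^e$ and $k2^dr^e$.
\end{proof}

\section{The arrangement associated with a cap}\label{sec.arr}

Let $A$ be a cap with $r$ points in the box $\Z^{d-1}\cap\prod_i[0,B_i)$ of volume $V$,
and let $s$ be a positive integer. Define two larger boxes
$$
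   \Omega_1=\Z^{d-1}\cap\prod_{i=1}^{d-1}[0,sB_i),\qquad
   \Omega_2=\Z^{d-1}\cap\prod_{i=1}^{d-1}[0,2sB_i).
$$
For $a\in A$ and $b\in\Omega_1$, let $\ell_{a,b}$ be the line
$\{(x,\,xa+b):x\in\R\}$ in $\R\times\R^{d-1}$. Set
$$
   P=\{0,\dots,s-1\}\times\Omega_2,\qquad
   L=\{\ell_{a,b}: a\in A,\ b\in\Omega_1\}.
$$
Since $0\le xa_i+b_i<2sB_i$ for $0\le x<s$, we have
\begin{equation}\label{eq.box}
   xa+b\in\Omega_2\qquad\text{for all } x\in\{0,\dots,s-1\},\ a\in A,\ b\in\Omega_1 .
\end{equation}

\begin{lemma}\label{lem.count}
$|P|=2^{d-1}s^dV$, $\;|L|=rs^{d-1}V$, and $I(P,L)=rs^dV$.
\end{lemma}

\begin{proof}
We have $|\Omega_1|=s^{d-1}V$ and $|\Omega_2|=(2s)^{d-1}V$. Distinct pairs $(a,b)$ give
distinct lines. By \eqref{eq.box}, each line of $L$ contains exactly $s$ points of $P$.
\end{proof}\begin{lemma}\label{lem.free}
The arrangement $(P,L)$ has no triangles.
\end{lemma}

\begin{proof}
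Let $\ell_{a_j,b_j}$, $j=1,2,3$, be the sides of a triangle. They are distinct and any
two of them meet, so no two are parallel. Thus $a_1,a_2,a_3$ are distinct.
The sides lie in one plane, so the vectors $(1,a_j)$ are linearly dependent.
This means that $a_1,a_2,a_3$ are collinear, which is impossible in a cap.
\end{proof}

\begin{lemma}\label{lem.plane}
There is a planar arrangement with the same incidence graph as $(P,L)$.
Its points have integer coordinates and its lines have integer slopes and intercepts.
\end{lemma}

\begin{proof}
Consider the linear form
$$
    \theta(y)=\sum_{i=1}^{d-1}y_i\prod_{j<i}(2sB_j).
$$
For $y\in\Omega_2$, the coordinates $y_i$ are the digits of $\theta(y)$ in the mixed radix
system with bases $2sB_1,\dots,2sB_{d-1}$. Hence $\theta$ is injective on $\Omega_2$,
and therefore on its subsets $A$ and $\Omega_1$.

Replace the point $(x,y)\in P$ by $(x,\theta(y))\in\R^2$, and the line $\ell_{a,b}$ by the
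line $Y=\theta(a)X+\theta(b)$. Distinct points and distinct lines remain distinct.
The new point lies on the new line if and only if $\theta(y)=\theta(xa+b)$.
By \eqref{eq.box} both arguments belong to $\Omega_2$, so this is equivalent to
$y=xa+b$, that is, to $(x,y)\in\ell_{a,b}$.
\end{proof}

The absence of triangles is a property of the incidence graph. Thus the three lemmas give
\begin{equation}\label{eq.main}
     t\big(2^{d-1}s^dV,\; rs^{d-1}V\big)\ge rs^dV .
\end{equation}
Remark~\ref{r1} is the case $d=3$, $r=s=B_1=B_2=p$, with the cap of Lemma~\ref{lem.modp}.

\section{Completing the proof of Proposition~\ref{p2}}\label{sec.end}

Set $K=2^{d-1}C_0$ and define positive real numbers $\rho,\sigma$ by
$$
    m=K\sigma^d\rho^e,\qquad n=K\sigma^{d-1}\rho^{e+1}.
$$
This is a linear system for $\log\sigma$ and $\log\rho$ with determinant $d+e\ne0$, so it
has a unique solution. The exponents in \eqref{eq.ab} satisfy
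$\alpha d+\beta(d-1)=d$ and $\alpha e+\beta(e+1)=e+1$. Hence
\begin{equation}\label{eq.rs}
    K^{-\alpha-\beta}m^\alpha n^\beta=\sigma^d\rho^{e+1}
      =\frac{m\rho}K=\frac{n\sigma}K .
\end{equation}

\smallskip
{\it Case 1. $\rho<1$ or $\sigma<1$.} Then the quantity in \eqref{eq.rs} is less than
$\max(m,n)$. On the other hand $t(m,n)\ge\max(m,n)$, as shown by $m$ points on one line
and by $n$ lines through one point.

\smallskip
{\it Case 2. $\rho\ge1$ and $\sigma\ge1$.} Let $r=\lfloor\rho\rfloor\ge\rho/2$ and
$s=\lfloor\sigma\rfloor\ge\sigma/2$. Choose a cap with $r$ points in a box of volume $V$,
where $r^e\le V\le C_0r^e$. Then
$$
   2^{d-1}s^dV\le K\sigma^d\rho^e=m,\qquad
   rs^{d-1}V\le C_0\,\sigma^{d-1}\rho^{e+1}\le n .
$$
By \eqref{eq.main} and \eqref{eq.rs},
$$
   t(m,n)\ge s^dr^{e+1}\ge 2^{-d-e-1}\sigma^d\rho^{e+1}
         =2^{-d-e-1}K^{-\alpha-\beta}m^\alpha n^\beta .
$$

In both cases \eqref{eq.ab} holds with $c=2^{-d-e-1}K^{-\alpha-\beta}$. This proves
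Proposition~\ref{p2}, and with it Theorems~\ref{t1} and~\ref{t2}.

\section{Optimality of the exponent $6/5$ for this construction}\label{sec.limit}

In this section we prove Proposition~\ref{p1}. Its hypothesis holds for the arrangements
of \S\ref{sec.arr} with $s>r\ge3$ and $D=\{(1,a):a\in A\}$. Taking $d=3$, $r=p$ and
$s=p+1$ shows that its bound is attained up to a constant factor.

A {\it symmetric progression of rank $k$} in an abelian group is a set
$$
   Q=\{x_1g_1+\dots+x_kg_k \;:\; x_i\in\Z,\ |x_i|\le B_i\}
$$
with fixed elements $g_i$ and non-negative integers $B_i$. It is {\it proper} if
$|Q|=\prod_i(2B_i+1)$. We write $hX$ for the sum of $h$ copies of a set $X$.
We use the following result, the long range inverse theorem of Nguyen and Vu.

\begin{lemma}[\cite{NV}]\label{lem.NV}
For each $\gamma>0$ there is a constant $C_\gamma$ with the following property.
Let $X$ be a finite subset of a torsion-free abelian group such that $0\in X$ and
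$|hX|\le h^\gamma|X|$ for some integer $h\ge2$. Then $X$ lies in a proper symmetric
progression $Q$ of some rank $k\le C_\gamma$ with $|Q|\le C_\gamma h^{-k}|hX|$.
\end{lemma}

The next lemma is a simple case of the estimates for covering lattice points by
subspaces, which are studied in \cite{BHPT}.

\begin{lemma}\label{lem.cover}
Let $B_1,B_2,B_3$ be positive integers with product $V$. Then the points $x\in\Z^3$ with
$|x_i|\le B_i$ are covered by at most $729\sqrt V$ planes through the origin.
\end{lemma}

\begin{proof}
We may assume that $B_3$ is the largest of the $B_i$.

\smallskip
{\it Case 1. $B_3\ge\sqrt V$.} Use planes containing the third coordinate axis.
At most $(2B_1+1)(2B_2+1)\le 9V/B_3\le9\sqrt V$ of them are needed.

\smallskip
{\it Case 2. $B_3<\sqrt V$.} Set $T=3\sqrt V$, so that $T/B_i\ge1$ for all $i$.
Fix one of the points $x$. There are more than $T^3/V=9T$ integer vectors $\nu$ with
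$0\le\nu_i\le T/B_i$. For each of them $\nu\cdot x$ is an integer of absolute value at
most $3T$, and there are at most $6T+1<9T$ such integers. Subtracting two vectors
with the same value of $\nu\cdot x$, we find a non-zero integer vector $\nu$ with
$|\nu_i|\le T/B_i$ and $\nu\cdot x=0$. The number of integer vectors with
$|\nu_i|\le T/B_i$ is at most $\prod_i(3T/B_i)=729\sqrt V$, and the planes orthogonal to
the non-zero ones cover all our points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p1}]
Each point lies on at most $r$ lines of $L$, so $I(P,L)\le r|P|$. It is therefore enough
to prove that $|P|\ge c\,r^5$ with an absolute constant $c>0$.

Let $X=D\cup\{0\}$. By hypothesis, $rX\subset P$. We may assume that
$|rX|\le r^4|X|$, since otherwise $|P|>r^5$. By Lemma~\ref{lem.NV} with $h=r$ and
$\gamma=4$, the set $X$ lies in a proper symmetric progression $Q$ of rank $k$ such that
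\begin{equation}\label{eq.Q}
     |P|\ge|rX|\ge C_4^{-1}\,r^k\,|Q| .
\end{equation}
Since $D$ contains three linearly independent vectors, $k\ge3$.

If $k\ge4$, then \eqref{eq.Q} and $|Q|\ge|X|>r$ give $|P|\ge C_4^{-1}r^5$.

Let $k=3$. Then all three $B_i$ are positive, again because $D$ contains three
independent vectors. Each vector of $D$ has a coefficient vector $x\in\Z^3$ with
$|x_i|\le B_i$. A linear relation among three coefficient vectors would give the same
relation among three vectors of $D$. So a plane through the origin contains at most two
coefficient vectors, and Lemma~\ref{lem.cover} yields
$$
    r\le 1458\sqrt{B_1B_2B_3}\le1458\sqrt{|Q|}.
$$
Now \eqref{eq.Q} gives $|P|\ge 1458^{-2}C_4^{-1}r^5$, as required.
\end{proof}

\end{document}
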